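\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Bord}{\mathrm{BimodBord}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Manifold operads from binary trees and boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Malin and Salvatore proved that every nullbordant closed $\Sigma_2$-manifold $M$ is the space of binary operations of a manifold operad. We write such an operad down: if $M=\partial N$, take the binary trees with vertices labeled in $N$ and root labeled in $M$. We also give a short proof of their arity extension theorem for bimodule cobordisms, which yields the connected and free forms of the result. This proof compares the spaces involved with products of intervals, and it needs no stratifiability hypothesis.
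\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The spaces of the Fulton-MacPherson operad $\FM_d$ \cite{GJ} are compact manifolds, and the boundary of each is assembled freely from operations of lower arity. Chen, Malin and Salvatore \cite{CMS} call an operad with this property a \emph{manifold operad} (Definition \ref{def:operad}). They also introduce \emph{bimodule cobordisms} between manifold operads (Definition \ref{def:cobordism}) and use them to construct new examples.

We give a simpler proof of their main theorem \cite[Theorem 1.0.3]{CMS}, including all the refinements in \cite[Theorem 5.3.1]{CMS}.

\begin{thm}[Theorem \ref{thm:explicit}, Theorem \ref{thm:refined}]\label{thm:A}
Let $M$ be a closed $(d-1)$-dimensional $\Sigma_2$-manifold which bounds a compact $\Sigma_2$-manifold $N$.
\begin{enumerate}
\item There is a collarable manifold operad $O$ with $O(2)=M$. One may take $O(m)$ to be a disjoint union of copies of $M\times N^{m-2}$.
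\item Let $V$ be a $\Sigma_2$-cobordism between $M$ and the antipodal sphere $S^{d-1}$. There is a collarable manifold operad $O$ with $O(2)=M$ which is bimodule cobordant to $\FM_d$ on a prescribed side. It is levelwise connected if $M$ and $V$ are connected, and its symmetric group actions are free if the action on $V$ is free.
\end{enumerate}
\end{thm}

In \cite{CMS} both parts are deduced from the arity extension theorem \cite[Theorem 1.0.2]{CMS}. We need that theorem only for part (2), and we prove it as well. Write $\Bord_{/O}$ and $\Bord_{O/}$ for the categories of bimodule cobordisms on which $O$ acts from the right and from the left.

\begin{thm}[Theorem \ref{thm:extension}]\label{thm:B}
For every manifold operad $O$, truncation at arity $l$ has explicit sections
\[X_L:\Bord_{/O^{\le l}}\to\Bord_{/O},\qquad X_R:\Bord_{O^{\le l}/}\to\Bord_{O/}.\]
\end{thm}

The proof in \cite[Section 5.2]{CMS} assumes that the given cobordism is ``stratifiable'' and carries a stratification through all arities. This auxiliary structure is neither assumed nor constructed here.

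\subsection{Outline of the proof}

If $O(2)=M$, the boundary of $O(3)$ has to be three copies of $M\times M$, and three copies of $M\times N$ will do. The same choice works in every arity. Inside the free operad on $N$, take the trees whose root label lies in $M$. Such a tree is a boundary point exactly when some other label lies in $M$, and this is exactly when it can be cut into smaller trees of the same kind. This proves part (1), with no gluing and no bimodules. The cutting is like that of Boardman and Vogt \cite{BV} along edges of maximal length.

For Theorem \ref{thm:B} we keep the formulas of \cite{CMS} for $X_L$ and $X_R$. The difficulty is to show that a certain colimit over three-colored trees is a manifold. In \cite[Sections 3--5]{CMS} the links of its strata are identified by means of regular CW posets, dual polytopes (following Turchin and Ducoulombier), and the theorem that the complement of a PL ball in a PL sphere is a ball. Conical neighborhoods of all strata are then built compatibly with composition and with the symmetric groups.

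We replace these steps by two short lemmas.
\begin{itemize}
\item Two spaces glued from manifolds according to the same poset are locally homeomorphic, provided the dimensions agree (Lemma \ref{lem:compare}).
\item The poset of contractions of a colored tree is realized by cutting a product of lines and half-lines along parts of its coordinate hyperplanes (Lemma \ref{lem:box}).
\end{itemize}
It is therefore enough to inspect this product. Being a manifold is a local property, so no chart has to be equivariant or compatible with composition.

The first lemma is a form of the collar argument of Buoncristiano, Rourke and Sanderson \cite[Lemma II.1.2]{BRS} and of Laures and McClure \cite[Proposition 6.6]{LM}. The coordinates in the second are suggested by the edge lengths in the thickened $W$-construction \cite[Proposition 2.4.4]{CMS}. Related recursions for the links are stated without proof in \cite[Remark 3.3.2]{CMS}.

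\textbf{Smoothness.} If $N$ is a smooth $\Sigma_2$-manifold, the operad of part (1) consists of smooth manifolds with corners whose corner strata are the ones given by composition. It is thus a smooth manifold operad in the sense of \cite[Section 1.1]{CMS}. We make no smooth claim about Theorem \ref{thm:B}.

\subsection{Organization of the paper}

Section \ref{sec:operads} recalls manifold operads and proves Theorem \ref{thm:A}(1). Section \ref{sec:local} recalls bimodule cobordisms and proves the two lemmas. Section \ref{sec:surgery} deduces Theorem \ref{thm:B} and Theorem \ref{thm:A}(2). We use the definitions of \cite{CMS}, but none of its results.

\section{Manifold operads and binary trees}\label{sec:operads}

Manifolds are topological and metrizable, and may have boundary. We write $\mathring X=X\setminus\partial X$. A \emph{collar} is an open embedding $\partial X\times[0,1)\to X$ which is the inclusion on $\partial X\times\{0\}$. Connected spaces are nonempty. We fix $d\ge1$, and we regard $\Sigma_m$-spaces as functors on sets of cardinality $m$ and their bijections.

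\subsection{Diagrams of manifolds}

Let $\phi$ be a functor from a finite poset to compact manifolds and continuous maps. We say that $\phi$ \emph{splits at $p$} if its structure maps give a bijection of sets
\[\bigsqcup_{q\le p}\mathring\phi(q)\longrightarrow\phi(p).\]

\begin{lem}\label{lem:split}\leavevmode
\begin{enumerate}[(a)]
\item If $\phi$ splits everywhere, then $\colim\phi$ is a compact Hausdorff space with underlying set $\bigsqcup_q\mathring\phi(q)$, and each $\phi(p)$ embeds in it.
\item Suppose $\phi$ splits at all $q<p$. Then it splits at $p$ if and only if the map $\colim_{q<p}\phi(q)\to\phi(p)$ is a homeomorphism onto $\partial\phi(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each point of $\phi(p)$ comes from a unique point of $\bigsqcup_{q\le p}\mathring\phi(q)$, and applying a structure map does not change that point. This identifies the underlying set and shows that $\phi(p)$ injects into it. The equivalence relation on $\bigsqcup_p\phi(p)$ is the union of the images of the maps $\phi(q)\to\phi(p)\times\phi(p')$ for $q\le p,p'$. It is closed, so the quotient is compact Hausdorff.

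(b) By (a), splitting at $p$ says that the map is a bijection onto $\partial\phi(p)$. Its source is compact and its target is Hausdorff.
\end{proof}

\subsection{Operads and trees}

Let $S$ be a finite set with $|S|\ge2$. An \emph{$S$-tree} is a rooted tree with leaves labeled by $S$, in which every vertex $v$ has a set $\inp(v)$ of at least two inputs. An input is a child or a leaf. Leaves are not vertices, an edge always joins two vertices, and the root is the lowest vertex.

The $S$-trees form a finite poset $\TT(S)$, where $T\le T'$ if $T'$ is obtained by contracting edges of $T$. Its maximum is the one-vertex tree, or \emph{corolla}, $\bullet$. If $T\le T'$, each vertex $w$ of $T'$ has a \emph{fiber} $T_w$, the $\inp(w)$-tree that is contracted to $w$. The fibers may be chosen independently. So, writing $\bullet_w$ for the corolla on $\inp(w)$, we have an isomorphism of posets
\begin{equation}\label{eq:product}
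\{T : T\le T'\}\;\cong\;\prod_{w\in T'}\{T_w : T_w\le\bullet_w\}.
\end{equation}

All operads are reduced: $O(0)=\emptyset$ and $O(1)$ is a point. An operad defines functors $\phi(T)=\prod_{v\in T}O(\inp(v))$ on the posets $\TT(S)$, with contractions acting by composition. For the \emph{$n$-truncated} version of any definition or statement below, restrict to $|S|\le n$.

\begin{definition}[{\cite[Definition 2.1.1]{CMS}}]\label{def:operad}
An operad $O$ is a \emph{manifold operad} of dimension $d$ if each $O(S)$ is a compact manifold of dimension $(|S|-1)d-1$ and $\colim_{T<\bullet}\phi(T)\to O(S)$ is a homeomorphism onto $\partial O(S)$. It is \emph{collarable} if each $O(m)$ has a $\Sigma_m$-equivariant collar.
\end{definition}

\begin{prop}\label{prop:operad}
An operad of compact manifolds of these dimensions is a manifold operad if and only if $\phi$ splits at every corolla. In that case $\phi$ splits at every tree.
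\end{prop}

\begin{proof}
The interior of a product is the product of the interiors. Hence, by \eqref{eq:product}, $\phi$ splits at $T'$ once it splits at the corollas $\bullet_w$ for $w\in T'$. If $T'\ne\bullet$, these corollas have smaller arity. Now apply Lemma \ref{lem:split}(b) and induct on the arity.
\end{proof}

In words, the condition is that every operation of arity at least two is, in exactly one way, a composite of interior points along a tree.

\subsection{The operad of a nullbordism}

\begin{thm}\label{thm:explicit}
Let $N$ be a compact $d$-dimensional $\Sigma_2$-manifold with boundary $M$. Then
\[O(S)=\bigsqcup_{\substack{T\in\TT(S)\\ T\text{ binary}}}\Big(M(\inp(\mathrm{root}))\times\prod_{v\ne\mathrm{root}}N(\inp(v))\Big),\]
with composition given by grafting, is a collarable manifold operad with $O(2)=M$.
\end{thm}

\begin{proof}
The free operad on $N$ consists of binary trees with vertices labeled in $N$. Grafting keeps the root of the lower tree, so the trees with root label in $M$ form a suboperad. This is $O$, and $O(2)=M$.

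A binary tree with $m$ leaves has $m-1$ vertices. Hence $O(m)$ is a finite disjoint union of copies of $M\times N^{m-2}$, a compact manifold of dimension $(m-1)d-1$. Its interior consists of the trees in which only the root has its label in $M$. To write a labeled tree as a composite of interior points is to cut it into pieces of this kind. There is exactly one way to do so: cut the edge below each non-root vertex whose label lies in $M$. By Proposition \ref{prop:operad}, $O$ is a manifold operad.

It remains to provide collars. Here, as we may, we take $N$ to come with an external collar: attach $M\times[0,1]$ to the given nullbordism along $M\times\{1\}$, and call the result $N$. Let $u:N\to[0,1]$ be the coordinate on this collar, extended by $1$. For $0\le s<1$, replacing $u$ by $s+(1-s)u$ defines an equivariant homeomorphism $\psi_s:N\to\{u\ge s\}$. For $m\ge3$, let $\mu:O(m)\to[0,1]$ be the minimum of $u$ over the non-root labels, so that $\partial O(m)=\{\mu=0\}$. Applying $\psi_s$ to all non-root labels gives an equivariant map
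\[\partial O(m)\times[0,1)\longrightarrow\{\mu<1\}.\]
It has a continuous inverse, which sets $s=\mu$ and applies $\psi_s^{-1}$. So it is a collar.
\end{proof}

The collarability assertion refers to $N$ with its external collar attached. This does not change $M$, and we use the same convention in Theorem \ref{thm:A}(1).

\section{Local models for three-colored trees}\label{sec:local}

\subsection{Bimodule cobordisms}

An \emph{RBW-tree} is an $S$-tree with vertices colored red, blue or white, such that every edge has a red upper end or a blue lower end. Equivalently, a path going up from the root meets blue vertices, then at most one white vertex, then red vertices. We put $T\le T'$ if this holds for the underlying trees, the fiber of each red vertex is entirely red, and the fiber of each blue vertex is entirely blue. This defines the poset $\TT^{RBW}(S)$ of \cite[Section 2.3]{CMS}.

Its maximum is the white corolla $\bullet_W$, which is the only tree strictly above the red corolla $\bullet_R$ or the blue corolla $\bullet_B$. For $C\in\{B,R\}$, we have $T\le\bullet_C$ exactly when all vertices of $T$ have color $C$. Substituting fibers for vertices preserves the condition on edges. So \eqref{eq:product} still holds, with $\bullet_w$ given the color of $w$.

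Let $B,W,R$ be reduced symmetric sequences. Let $\phi(T)$ be the product over $v\in T$ of $B(\inp(v))$, $W(\inp(v))$ or $R(\inp(v))$, according to the color of $v$. Operad structures on $B$ and $R$, together with a \emph{$(B,R)$-bimodule} structure on $W$, amount to maps $\phi(T)\to\phi(T')$ for $T\le T'$. These must be functorial, commute with relabeling, and be the products of the maps $\phi(T_w)\to\phi(\bullet_w)$.

\begin{definition}[{\cite[Definition 2.4.2]{CMS}}]\label{def:cobordism}
Let $B$ and $R$ be manifold operads of dimension $d$. A $(B,R)$-bimodule $W$ is a \emph{bimodule cobordism} if each $W(S)$ is a compact manifold of dimension $(|S|-1)d$ and:
\begin{enumerate}[(i)]
\item $\colim_{T<\bullet_W}\phi(T)\to W(S)$ is a homeomorphism onto $\partial W(S)$;
\item $B(S)$ and $R(S)$ embed disjointly in $\partial W(S)$, and the complement of their interiors is a compact submanifold of codimension $0$ with boundary $\partial B(S)\sqcup\partial R(S)$.
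\end{enumerate}
\end{definition}

Let $c(T)$ be the number of red and blue vertices of $T$. Since $\sum_v(|\inp(v)|-1)=|S|-1$, the prescribed dimensions give
\begin{equation}\label{eq:dim}
\dim\phi(T)=(|S|-1)d-c(T).
\end{equation}

\subsection{Tilings}

\begin{definition}
A \emph{tiling} of a space $X$ by a finite poset $\Pi$ is a family of closed subspaces $X_p$, $p\in\Pi$, each a manifold, such that as sets
\[X=\bigsqcup_{p\in\Pi}\mathring X_p,\qquad X_p=\bigsqcup_{q\le p}\mathring X_q.\]
The points of $\mathring X_p$ are said to have \emph{type} $p$.
\end{definition}

For example, the colimit in Lemma \ref{lem:split}(a) is tiled by the spaces $\phi(p)$. In any tiling, the points with type in a downward closed subposet form a closed subspace, tiled by that subposet. Its complement is open and is tiled by the complementary subposet. In particular, the points of type $\ge p$ form an open subspace tiled by $\Pi_{\ge p}$.

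We use Brown's theorem that every manifold has a collar \cite{Brown}.

\begin{lem}\label{lem:compare}
Let $X$ and $X'$ be tiled by a poset $\Pi$ with least element $p$, and suppose $\dim X_p=\dim X'_p$. For any $x\in X_p$ and $x'\in X'_p$, there is a type-preserving homeomorphism between open neighborhoods of $x$ and $x'$ which takes $x$ to $x'$.
\end{lem}

\begin{proof}
Induct on $|\Pi|$. If $\Pi=\{p\}$, the two spaces are manifolds of equal dimension without boundary. Otherwise choose a maximal element $q\neq p$. The closed subspaces $Z=X\setminus\mathring X_q$ and $Z'=X'\setminus\mathring X'_q$ are tiled by $\Pi\setminus\{q\}$. By induction there is a homeomorphism $h:U\to U'$ of the required kind between open subsets of $Z$ and $Z'$. Since $h$ preserves types, it maps $U\cap\partial X_q$ onto $U'\cap\partial X'_q$.

Choose collars $\kappa$ of $X_q$ and $\kappa'$ of $X'_q$, and extend $h$ by
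\[\kappa(z,s)\longmapsto\kappa'(h(z),s),\qquad z\in U\cap\partial X_q,\quad 0\le s<1.\]
The space $X$ is the union of the closed sets $Z$ and $X_q$, which meet in $\partial X_q$. The enlarged domain meets each of them in an open set on which the extension is continuous. The same holds for the inverse. All added points have type $q$, so the extension is the required homeomorphism.
\end{proof}

\subsection{The box of a tree}

Fix an RBW-tree $T$. For $T'\ge T$, give each fiber the color of the corresponding vertex of $T'$, and say that the lowest vertex of a fiber \emph{starts} it. To each red or blue vertex $v$ of $T$ assign an interval $I_v(T')$, as follows.
\[
\begin{array}{ll|cc}
\text{color of }v&\text{color of its fiber}&v\text{ starts the fiber}&\text{otherwise}\\\hline
\text{red}&\text{red}&\{0\}&[0,\infty)\\
\text{red}&\text{white}&[0,\infty)&[0,\infty)\\
\text{blue}&\text{blue}&\{0\}&(-\infty,0]\\
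\text{blue}&\text{white}&[0,\infty)&\RR
\end{array}
\]
Define the \emph{box} $E(T')=\prod_vI_v(T')$, with coordinates $t_v$. It is a manifold and a closed subset of $\RR^{c(T)}$. The box $E(T)$ is the origin, and $E:=E(\bullet_W)$ has dimension $c(T)$.

\begin{lem}\label{lem:box}
The boxes $E(T')$, for $T'\ge T$, tile $E$.
\end{lem}

\begin{proof}
We must show that $E(T')$ is the disjoint union of the interiors $\mathring E(T'')$ for $T\le T''\le T'$. By \eqref{eq:product}, this statement is the product of the corresponding statements for the fibers $T_w\le\bullet_w$. So we may assume that $T'$ is a corolla.

If $T'$ is red or blue, then $E(T')$ is an orthant with one coordinate for each non-root vertex. A tree $T''$ is a choice of edges to contract, and $\mathring E(T'')$ is the open face on which $t_v\ne0$ exactly when the edge below $v$ is chosen. These faces partition the orthant.

Suppose $T'=\bullet_W$. A tree $T''\ge T$ is specified by visiting the vertices of $T$ from the root upwards. Each vertex either joins the fiber of its parent or starts a new fiber of some color. The table lists the permitted choices, each with the condition that $\mathring E(T'')$ imposes on $t_v$. The root is treated as if it had a parent in a blue fiber which it cannot join.
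\[
\begin{array}{ll|l}
v&\text{parent's fiber}&\text{choices}\\\hline
\text{red}&\text{blue}&\text{start red }(t_v=0),\ \text{start white }(t_v>0)\\
\text{red}&\text{white or red}&\text{start red }(t_v=0),\ \text{join }(t_v>0)\\
\text{blue}&\text{blue}&\text{start blue }(t_v=0),\ \text{start white }(t_v>0),\ \text{join }(t_v<0)\\
\text{blue}&\text{white}&\text{join }(t_v\in\RR)\\
\text{white}&\text{blue}&\text{start white}\\
\text{white}&\text{white}&\text{join}
\end{array}
\]
No case is missing, since the parent of a blue or white vertex is blue and so cannot lie in a red fiber. A white vertex has no coordinate and only one choice. In every other row the conditions partition $I_v(\bullet_W)$. Hence each $\mathring E(T'')$ lies in $E$, and each point of $E$ lies in $\mathring E(T'')$ for exactly one $T''$.
\end{proof}

\begin{prop}\label{prop:manifold}
Let $\mathcal C\subseteq\{B,R\}$, and let $\Pi$ be $\TT^{RBW}(S)$ with $\bullet_W$ and the corollas $\bullet_C$, $C\in\mathcal C$, removed. Let $\phi$ be a functor from $\Pi$ to compact manifolds which splits everywhere and satisfies \eqref{eq:dim}. Then $Y=\colim_\Pi\phi$ is a compact manifold of dimension $(|S|-1)d-1$. Its boundary consists of the points whose type lies below $\bullet_C$ for some $C\in\mathcal C$.
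\end{prop}

\begin{proof}
By Lemma \ref{lem:split}, $Y$ is compact Hausdorff and is tiled by $\Pi$. Let $y\in Y$ have type $T$, and put $k=\dim\phi(T)$. Let $E$ be the box of $T$, and let $E'\subset E$ consist of the points with type in $\Pi$. By Lemma \ref{lem:box}, $\RR^k\times E'$ is tiled by $\Pi_{\ge T}$. So by Lemma \ref{lem:compare}, a neighborhood of $y$ is homeomorphic, preserving types, to a neighborhood of the origin in $\RR^k\times E'$. It suffices to show that $E'$ is a manifold of dimension $j=c(T)-1$, and to decide when the origin is a boundary point.

If $T$ lies below no $\bullet_C$ with $C\in\mathcal C$, then $E'=\partial E$. This is a $j$-manifold without boundary.

Otherwise $T<\bullet_C$ for exactly one $C\in\mathcal C$. Then $T$ has $j\ge1$ non-root vertices, and $E'=\partial E\setminus\mathring E(\bullet_C)$. Writing the root coordinate first, we have
\[
\begin{array}{c|c|c|c}
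C&E&\mathring E(\bullet_C)&E'\\\hline
R&[0,\infty)\times[0,\infty)^j&\{0\}\times(0,\infty)^j&[0,\infty)\times\{t\in\RR^j:\min_vt_v=0\}\\
B&[0,\infty)\times\RR^j&\{0\}\times(-\infty,0)^j&\{0\}\times\{t\in\RR^j:\max_vt_v\ge0\}
\end{array}
\]
Translation along $(1,\dots,1)$ identifies $\{\max t_v\ge0\}$ with $[0,\infty)\times\{\max t_v=0\}$. Projection along the same vector identifies both $\{\min t_v=0\}$ and $\{\max t_v=0\}$ with $\RR^{j-1}$. In both cases, then, $E'$ is a $j$-dimensional half-space with the origin on its boundary.
\end{proof}

\begin{prop}\label{prop:bimodule}
Let $W$ be a $(B,R)$-bimodule such that all $\phi(T)$ are compact manifolds satisfying \eqref{eq:dim}. Then $B$ and $R$ are manifold operads and $W$ is a bimodule cobordism if and only if $\phi$ splits at every corolla. In that case $\phi$ splits at every tree.
\end{prop}

\begin{proof}
Repeat the induction of Proposition \ref{prop:operad}, treating $\bullet_B$ and $\bullet_R$ before $\bullet_W$ in each arity. It shows that $\phi$ splits at every corolla, and hence at every tree, exactly when $B$ and $R$ are manifold operads and (i) holds.

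Condition (ii) then follows. The spaces $B(S)$ and $R(S)$ embed by Lemma \ref{lem:split}(a). They are disjoint because no tree is both entirely blue and entirely red. The assertion about the complement is Proposition \ref{prop:manifold} with $\mathcal C=\{B,R\}$.
\end{proof}

\begin{remark}
Let $O$ be any $(m-1)$-truncated manifold operad, and color all trees red. By the same comparison, the arity $m$ space $\colim_{T<\bullet}\phi(T)$ is locally homeomorphic to spaces $\RR^k\times\partial E(\bullet_R)$. So it is a closed manifold even if $O$ is not collarable, which settles the point raised in \cite[Remark 2.2.5]{CMS}.
\end{remark}

\section{Constructing bimodule cobordisms}\label{sec:surgery}

\subsection{Arity extension}

Let $2\le l<n\le\infty$, and let $O$ be an $n$-truncated manifold operad. The objects of $\Bord_{/O}$ are the $n$-truncated bimodule cobordisms with $R=O$. A morphism is an operad map $B\to B'$ together with a compatible bimodule map $W\to W'$. The category $\Bord_{O/}$ is defined in the same way, with $B=O$.

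\begin{thm}\label{thm:extension}
The truncation functors
\[\Bord_{/O}\to\Bord_{/O^{\le l}},\qquad\Bord_{O/}\to\Bord_{O^{\le l}/}\]
have sections $X_L$ and $X_R$. The bimodule spaces and operad spaces which they construct in arities above $l$ have equivariant collars.
\end{thm}

\begin{proof}
One of $B$ and $R$ is the given operad $O$. Let $C$ be the other one. Suppose that $W$ and $C$ have been constructed in arities below $m$, where $l<m\le n$, and let $|S|=m$.

\textbf{Step 1: the new spaces.} The functor $\phi$ is already defined on
\[\Pi=\TT^{RBW}(S)\setminus\{\bullet_W,\bullet_C\}.\]
It splits at trees with several vertices by \eqref{eq:product} and Proposition \ref{prop:bimodule} in lower arities. It splits at the one remaining corolla because $O$ is a manifold operad. By Proposition \ref{prop:manifold}, $Y=\colim_\Pi\phi$ is a compact manifold of dimension $(m-1)d-1$, and as sets
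\begin{equation}\label{eq:Y}
Y=\bigsqcup_{T\in\Pi}\mathring\phi(T),\qquad\partial Y=\bigsqcup_{T<\bullet_C}\mathring\phi(T).
\end{equation}
As in \cite[Section 5.2]{CMS}, attach $\partial Y\times[0,1]$ to $Y$ along $\partial Y\times\{0\}$ to obtain $Y^+$, and put
\[W(S)=Y^+\times[0,1],\qquad C(S)=\partial W(S)\setminus(\mathring Y\times\{1\}).\]
The space $C(S)$ is $Y\times\{0\}$ with three copies of $\partial Y\times[0,1]$ attached end to end. It is therefore a compact manifold with boundary $\partial Y\times\{1\}$. Both new spaces have the required dimensions.

\textbf{Step 2: the structure maps.} Identify $Y$ with $Y\times\{1\}$. Every $\phi(T)$ of arity $S$, including $C(S)$, is now a subspace of $W(S)$, and $T\le T'$ implies $\phi(T)\subseteq\phi(T')$. Take these inclusions as the structure maps into $C(S)$ and $W(S)$. They are functorial and commute with relabeling. The product rule places no condition on maps into a corolla, so we have an $m$-truncated bimodule. Moreover,
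\[C(S)=\mathring C(S)\sqcup\partial Y,\qquad W(S)=\mathring W(S)\sqcup\mathring C(S)\sqcup Y.\]
By \eqref{eq:Y}, these equalities say that $\phi$ splits at $\bullet_C$ and at $\bullet_W$. By Proposition \ref{prop:bimodule}, $C$ is an $m$-truncated manifold operad and $W$ is an $m$-truncated bimodule cobordism.

A morphism in arities below $m$ induces a natural transformation of diagrams on $\Pi$, and hence an equivariant map of pairs $(Y,\partial Y)\to(Y',\partial Y')$. Extending it by the identity on the interval coordinates gives maps $W(S)\to W'(S)$ and $C(S)\to C'(S)$ which commute with the structure maps. This respects identities and composition, so the construction is a functor.

\textbf{Step 3: collars.} The description in Step 1 gives $C(S)$ an equivariant collar. On $W(S)$, shrink the collar coordinate of $Y^+$ towards $0$ and the last coordinate towards $\frac12$, both by the factor $1-s$. This defines an equivariant homeomorphism
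\[\partial W(S)\times[0,1)\cong W(S)\setminus(Y\times\{\tfrac12\}),\]
which is a collar.
\end{proof}

\subsection{Connected and free operads}

We use the following standard facts about the Fulton-MacPherson operad \cite{GJ,LV,Sal}. The space $\FM_d(m)$ is a compact smooth manifold with corners of dimension $(m-1)d-1$. Composition identifies its open strata with the products $\prod_{v\in T}\mathring{\FM}_d(\inp(v))$, one for each tree $T$. The $\Sigma_m$-action is free and admits an equivariant collar. The space $\FM_d(2)$ is the antipodal sphere $S^{d-1}$, and $\FM_d(m)$ is connected if $d\ge2$. In particular, $\FM_d$ is a collarable manifold operad.

The last theorem is deduced from arity extension as in \cite[Theorem 5.3.1]{CMS}. We include the verifications.

\begin{thm}\label{thm:refined}
Let $V$ be a $\Sigma_2$-cobordism between $M$ and the antipodal sphere $S^{d-1}$. There is a collarable manifold operad $O$ with $O(2)=M$, and a bimodule cobordism between $O$ and $\FM_d$ with $O$ acting on a prescribed side. If $M$ and $V$ are connected, so is every $O(m)$ with $m\ge2$. If the action on $V$ is free, so is the action on every $O(m)$.
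\end{thm}

\begin{proof}
The manifold $V$ is a $2$-truncated bimodule cobordism between $M$ and $\FM_d^{\le2}$, in either order. Apply Theorem \ref{thm:extension} with $\FM_d$ as the given operad, and let $O=C$ be the operad constructed. We prove the last two assertions by induction on $m$, for $C(m)$ and $W(m)$ together. By the formulas in Step 1, it suffices to prove them for $Y$.

Suppose that $M$ and $V$ are connected. Then $d\ge2$, because a compact $1$-manifold cannot have three boundary points. By induction $\phi(T)$ is connected for every $T\in\Pi$, so we need only show that the poset $\Pi$ is connected. In any RBW-tree we may recolor all white vertices red, which moves down in the order. Once there are no white vertices, we may whiten a blue vertex with no blue child, which moves up. Repeating these moves joins any coloring to the entirely red one. Thus all colorings of a given tree with several vertices lie in one component of $\Pi$. One of these colorings lies below the unique corolla of $\Pi$, so $\Pi$ is connected.

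Suppose that the action on $V$ is free, and that $\sigma\in\Sigma_m$ fixes a point of $Y$ of type $T$. By \eqref{eq:Y}, $\sigma$ induces an automorphism of $T$ which respects the vertex labels of that point. This automorphism fixes the root. Whenever it fixes a vertex, the induced permutation of the inputs fixes the label there. That permutation is trivial, by induction or by the freeness of the action on $\FM_d(m)$. Working up from the root, we find that $\sigma$ fixes every leaf, so $\sigma=1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BV} J.~M. Boardman and R.~M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem{Brown} M.~Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. (2) 75 (1962), 331--341.

\bibitem{BRS} S.~Buoncristiano, C.~P. Rourke and B.~J. Sanderson, \emph{A geometric approach to homology theory}, London Math. Soc. Lecture Note Ser. 18, Cambridge University Press, 1976.

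\bibitem{CMS} X.~Chen, C.~Malin and P.~Salvatore, \emph{Surgery on manifold operads}, arXiv:2605.10580, 2026.

\bibitem{GJ} E.~Getzler and J.~D.~S. Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055, 1994.

\bibitem{LV} P.~Lambrechts and I.~Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014), no.~1079.

\bibitem{LM} G.~Laures and J.~E. McClure, \emph{Multiplicative properties of Quinn spectra}, Forum Math. 26 (2014); arXiv:0907.2367.

\bibitem{Sal} P.~Salvatore, \emph{The Fulton-MacPherson operad and the $W$-construction}, Homology Homotopy Appl. 23 (2021); arXiv:1906.07696.

\end{thebibliography}

\end{document}
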